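# NONSINGULAR SPATIAL GEOMETRY FOR HAMILTONIAN GAUGE THEORIES

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

For every compact simple gauge group and every space dimension $d\ge2$, we write the Yang–Mills Hamiltonian explicitly and locally in gauge invariant spatial tensors built from the electric field. In 2+1 and 3+1 dimensions, for every gauge algebra but $su(2)$, a generic classical solution never meets a singularity of these variables, at any place or time. For $SU(2)$ in 3+1 dimensions the singular surfaces $\det E=0$, previously interpreted as an energy barrier, are removed by a change of phase. For $SU(2)$ in 2+1 dimensions no change of phase removes the singular points.

&nbsp;

We give a local, gauge invariant form of Yang–Mills theory which is explicit for all simple groups, and we determine where it is valid. The starting point is the work of Freedman [1] and of Bauer, Freedman and Haagensen [2], who traded the Gauss law for a spatial geometry made from the electric field $E$. Their $SU(2)$ Hamiltonian is singular on surfaces in space which small changes of $E$ do not remove. For larger groups their construction is conditional on inverting a matrix whose invertibility was left open.

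Our construction has a *flat* version and a diffeomorphism covariant, or *geometric*, version. Call $E$ *regular* at $x$ if its components $E^1(x),\dots,E^d(x)$ generate the gauge algebra $\mathfrak g$. In the geometric version we also require them to be linearly independent. The results are as follows.

- **A.** For any compact simple $\mathfrak g$ and any $d\ge2$, the phase (9) solves the Gauss law. It leads to the local gauge invariant Hamiltonian (26), which is smooth wherever $E$ is regular. The two $SU(2)$ constructions of [1] are special cases.
- **B.** Let $d=2$ or $3$ and $\mathfrak g\neq su(2)$. In either version, $E$ is everywhere regular for an open dense set of smooth initial data. For a dense set of data, which is a countable intersection of open sets, it stays so for all time.
- **C.** For $SU(2)$ and $d=3$, the flat version is nonsingular for an open dense set of data, and along a generic solution it fails only at isolated space-time points. No local covariant phase has so large a domain. For $SU(2)$ and $d=2$, every phase is singular on a nonempty open set of fields.

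The classical statements are exact. In the quantum theory we obtain operator identities on smooth wave functionals and a gauge invariant cutoff. We do not construct a Hilbert space or remove the cutoff, and "generic" always refers to smooth fields.

We take space to be a flat torus $T^d$ and work in temporal gauge. Let $n=\dim\mathfrak g$, write $X\cdot Y=X^aY^a$ and $[X,Y]^a=f^{abc}X^bY^c$, and define $c$ by $f^{acd}f^{bcd}=c\,\delta^{ab}$. With the coupling scaled out of the fields, the canonical equations are

$$[A^a_i(x),E^{bj}(x')]=i\delta^{ab}\delta_i^j\,\delta(x-x'),\tag{1}$$

$$D_iE^i\equiv\partial_iE^i+[A_i,E^i]=0,\tag{2}$$

$$B_{ij}=\partial_iA_j-\partial_jA_i+[A_i,A_j],\tag{3}$$

$$H=\int d^dx\,\Big\{\frac{g^2}{2}\,\delta_{ij}\,E^i\cdot E^j+\frac1{4g^2}\,\delta^{ik}\delta^{jl}B_{ij}\cdot B_{kl}\Big\}.\tag{4}$$

As stressed in [1], only (4) involves the Cartesian metric, provided $A_i$ is treated as a covector and $E^i$ as a vector density. A semisimple theory splits into its simple factors, so we consider only simple $\mathfrak g$.

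In the electric representation of Goldstone and Jackiw [3], $A_i=i\delta/\delta E^i$, and one writes states as $\psi=e^{i\Omega[E]}F[E]$. Acting on $F$, the potential becomes

$$A_j=\omega_j+p_j,\qquad \omega_j=-\frac{\delta\Omega}{\delta E^j},\qquad p_j=i\frac{\delta}{\delta E^j}.\tag{5}$$

In our sign convention, the conditions imposed on the phase in [1,2] are:

1. under $\delta E^i=[\theta,E^i]$ it changes by $\delta\Omega=-\int d^dx\,\theta\cdot\partial_iE^i$;
2. it is diffeomorphism invariant.

Condition 1 says that $\partial_iE^i+[\omega_i,E^i]=0$. It therefore reduces (2) to the algebraic constraint

$$[p_j,E^j]=0.\tag{6}$$

Several solutions are known. The $SU(2)$ Hamiltonians of [3–5] are local, and rest on bringing $E(x)$ to a normal form. They are singular where that form degenerates, for example on the lines where $E^1$ and $E^2$ are parallel [5]. The covariant $SU(2)$ phases of [1,2,6] are singular where the $E^i$ become dependent. For a general group in $d=3$, the phase of [2] contains the inverse of an indefinite $3n\times3n$ matrix, and the resulting $SU(3)$ geometry is given in outline. Gauge invariant variables built from the potential also exist [7–9], for all $SU(N)$ when $d=2$ [8], but their Hamiltonians are nonlocal. To my knowledge, no earlier local formulation has been shown to have property B.

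Our first step is to find a composite connection by least squares, and to build the phase from it. Let $\varphi^{ij}=E^i\cdot E^j$, and let $h_{ij}$ be one of the two metrics

$$h_{ij}=\delta_{ij}\quad\text{(flat)},\qquad h_{ij}=G_{ij}\equiv(\det\varphi)^{1/(d-1)}(\varphi^{-1})_{ij}\quad\text{(geometric)}.\tag{7}$$

The second requires $d\le n$. Latin indices are moved with $h$, and $\nabla$ is its Levi-Civita derivative, with no gauge connection. Put $e^i=E^i/\sqrt h$, where $\sqrt h=(\det h_{ij})^{1/2}$. In the geometric version $e^i\cdot e^j=G^{ij}$. Define a symmetric $n\times n$ matrix $M$ by

$$M\theta=-[e_j,[e^j,\theta]],\qquad \theta\cdot M\theta=h_{jk}\,[e^j,\theta]\cdot[e^k,\theta].\tag{8}$$

A null vector of $M$ commutes with every $E^j$. At a regular point it then commutes with all of $\mathfrak g$, so it vanishes. Thus $M$ is positive definite there, and we may set

$$a_i=-M^{-1}[e_j,\nabla_ie^j],\qquad \Omega[E]=-\int d^dx\;E^i\cdot a_i.\tag{9}$$

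Write $\mathcal D_i=\nabla_i+[a_i,\;\cdot\;]$ and $K_i{}^j=\mathcal D_ie^j$. Then $a_i$ is the unique solution of

$$[e_j,K_i{}^j]=0,\tag{10}$$

which is the condition that it minimize $|K|^2$. This device is borrowed from the many-body problem, where $M$ is the inertia tensor and (10) defines Guichardet's connection [10].

Because (10) is covariant and has only one solution, $a_i$ transforms as a gauge potential, $\delta a_i=-\partial_i\theta+[\theta,a_i]$. Hence $\delta\Omega=\int E^i\cdot\partial_i\theta$, which is condition 1. In the geometric version $a_i$ is a covector made from $E$ alone, so condition 2 holds too.

The variational derivative of (9) can be found in closed form. Put $N^i=M^{-1}e^i$, so that

$$-\delta\Omega=\int d^dx\,\big(\delta E^j\cdot a_j+\sqrt h\,N^i\cdot M\delta a_i\big).\tag{11}$$

First vary $E$ at fixed $h$. From (10),

$$M\delta a_i=-[\delta e_j,K_i{}^j]-[e_j,\mathcal D_i\delta e^j].$$

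After an integration by parts, the last term of (11) becomes $\int\delta E^j\cdot\big(2[N^i,K_{ij}]+[\mathcal D_iN^i,e_j]\big)$.

Next vary the metric, $\delta h_{jk}=\gamma_{jk}$, at fixed $E$. The accompanying rescaling of $e^j$ drops out of (10), because $[e_j,e^j]=0$. The usual formula for $\delta\Gamma$ gives

$$M\delta a_i=-\gamma_{jk}[e^j,K_i{}^k]-(\nabla_l\gamma_{ji})[e^j,e^l].$$

This contributes $\int\sqrt h\,\sigma^{jk}\gamma_{jk}$ to (11), where

$$\sigma^{jk}=\text{the symmetric part of}\quad\nabla_l\big(N^k\cdot[e^j,e^l]\big)-N^i\cdot[e^j,K_i{}^k].\tag{12}$$

In the geometric version, (7) gives

$$\gamma_{jk}=-u_{jk}+\frac{G_{jk}\,u^l{}_l}{d-1},\qquad u^{jk}=\frac{e^j\cdot\delta E^k+e^k\cdot\delta E^j}{\sqrt G}.$$

Adding the two contributions, we obtain $\omega_j=a_j+\nu_j$ with

$$\nu_j=2[N^i,K_{ij}]+[\mathcal D_iN^i,e_j]-2\Big(\sigma_{jk}-\frac{G_{jk}\,\sigma^l{}_l}{d-1}\Big)e^k.\tag{13}$$

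The last term is absent in the flat version.

The field strength $f_{ij}$ of $a_i$ also follows from (10). Apply $\mathcal D_i$ to $[e_k,K_j{}^k]=0$, antisymmetrize in $i,j$, and use $[\mathcal D_i,\mathcal D_j]e^k=[f_{ij},e^k]+R^k{}_{lij}e^l$. The result is

$$f_{ij}=-M^{-1}\Big(R_{klij}\,[e^k,e^l]+2[K_{ik},K_j{}^k]\Big),\tag{14}$$

where $R_{klij}$ is the Riemann tensor of $h$. With $Z_j=\nu_j+p_j$, the magnetic field is

$$B_{ij}=f_{ij}+\mathcal D_iZ_j-\mathcal D_jZ_i+[Z_i,Z_j].\tag{15}$$

As a check, take the geometric version for $SU(2)$. Since $\nabla_i(e^j\cdot e^k)=0$, the derivative $\nabla_ie^j$ is an infinitesimal rotation of the $e^j$, and a gauge potential can cancel it. By uniqueness $K=0$. Then $\nu=0$, and $\omega$ is the spin connection. Moreover $N^i=e^i/2$ for $d=3$ and $N^i=e^i$ for $d=2$. The Christoffel symbol drops out of $\Omega$ in both cases, and (9) becomes the phase in eq. (9), respectively eq. (20), of [1]. For larger groups the departure from Riemannian geometry is carried by the tensor $K$.

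Our second step is to eliminate the gauge indices. As in [2], we use a frame for $\mathfrak g$ made from the electric field. A fixed choice of $n$ frame vectors fails wherever its determinant vanishes, so we use an overcomplete frame. For a word $\alpha=(i_1\dots i_k)$ with $1\le k\le\ell$, let

$$X^\alpha=[e^{i_1},[e^{i_2},\dots,[e^{i_{k-1}},e^{i_k}]\dots]].\tag{16}$$

If the span of these vectors does not grow when $\ell$ is increased by one, it is stable under bracketing with the $e^j$. It is then the whole subalgebra which they generate. So with $\ell=n$ the $X^\alpha$ span $\mathfrak g$ at every regular point. A smaller $\ell$ may be used wherever it already gives a spanning set.

The gauge invariant variables are the tensor densities

$$\varphi^{w}=E^{i_1}\cdot[E^{i_2},[\dots,E^{i_k}]\dots],\qquad w=(i_1\dots i_k),\quad 2\le k\le3\ell,\tag{17}$$

the first of which is $\varphi^{ij}$. We also need the tensors

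$$\Phi^{\alpha\beta}=X^\alpha\cdot X^\beta,\qquad C^{\alpha\beta\gamma}=X^\alpha\cdot[X^\beta,X^\gamma].\tag{18}$$

By invariance of the scalar product and the Jacobi identity, these are integer linear combinations of the $\varphi^w$, divided by powers of $\sqrt h$.

The matrix $\Phi^{\alpha\beta}$ has constant rank $n$ on the regular set. Its Moore–Penrose inverse $\Phi_{\alpha\beta}$, taken with respect to $h$, is therefore smooth there. We lower Greek indices with it. Since the $X^\alpha$ span, we have the completeness relation

$$X^{a\alpha}X^b_\alpha=\delta^{ab}.\tag{19}$$

An adjoint field $Z$ is now represented by its invariant components $z^\alpha=X^\alpha\cdot Z$, and (19) gives

$$Z\cdot Z'=z^\alpha z'_\alpha,\qquad [Z,Z']^\alpha=C^{\alpha\beta\gamma}z_\beta z'_\gamma,\qquad(\mathcal D_iZ)^\alpha=\nabla_iz^\alpha-\Theta_i^{\alpha\beta}z_\beta,\tag{20}$$

where $\Theta_i^{\alpha\beta}=(\mathcal D_iX^\alpha)\cdot X^\beta$. Writing $j$ for a one-letter word, $e^j$ has components $\Phi^{j\alpha}$ and $K_i{}^j$ has components $\Theta_i^{j\alpha}$. The matrix $M$ acts on components by

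$$M^\alpha{}_\beta=-h_{jk}\,C^{\alpha j\gamma}C_\gamma{}^k{}_\beta.\tag{21}$$

The powers of $M$ and of (21) have the same traces. The Cayley–Hamilton theorem thus expresses $M^{-1}$ as a polynomial in (21) with invariant coefficients, divided by $\det M>0$.

It remains to express $\Theta$ through the invariants. This is done by an analogue of the Christoffel formula, modelled on the Casimir argument for Whitehead's lemmas. Define

$$\tilde\Theta_i^{\alpha\beta}=\tfrac12\nabla_i\Phi^{\alpha\beta}+\frac1{2c}\Big(C^\beta{}_{\gamma\delta}\nabla_iC^{\alpha\gamma\delta}-C^\alpha{}_{\gamma\delta}\nabla_iC^{\beta\gamma\delta}\Big).\tag{22}$$

We claim that

$$\tilde\Theta_i^{\alpha\beta}=\big(\nabla_iX^\alpha+[\tilde a_i,X^\alpha]\big)\cdot X^\beta,\qquad \tilde a_i=-\frac1c\,[X_\gamma,\nabla_iX^\gamma].\tag{23}$$

To prove this, differentiate the three factors of $C^{\alpha\gamma\delta}$ and use (19):

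$$C^\beta{}_{\gamma\delta}\nabla_iC^{\alpha\gamma\delta}=c\,\nabla_iX^\alpha\cdot X^\beta+2S^{\alpha\beta},\qquad S^{\alpha\beta}=-\nabla_iX^\gamma\cdot[X^\alpha,[X^\beta,X_\gamma]].$$

The Jacobi identity gives

$$S^{\alpha\beta}-S^{\beta\alpha}=-[X^\alpha,X^\beta]\cdot[X_\gamma,\nabla_iX^\gamma]=c\,[\tilde a_i,X^\alpha]\cdot X^\beta.$$

Substitution in (22) yields (23). Now put $a_i=\tilde a_i+b_i$ and solve (10) for $b_i$. One finds

$$\Theta_i^{\alpha\beta}=\tilde\Theta_i^{\alpha\beta}+C^{\alpha\beta\gamma}b_{i\gamma},\qquad b_i^\alpha=-(M^{-1})^\alpha{}_\beta\,h_{jk}\,C^{\beta j}{}_\gamma\,\tilde\Theta_i^{k\gamma}.\tag{24}$$

Equations (20)–(24) turn (13) and (14) into explicit local expressions $\nu_j^\alpha$ and $f_{ij}^\alpha$ in the $\varphi^w$.

We must also check that no information has been lost. Let $V=\mathfrak g^d$ be the space of values of $E(x)$. Three facts hold on its regular part.

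First, the compact group $\mathrm{Aut}\,\mathfrak g$ acts freely, since an automorphism which fixes a set of generators is the identity.

Second, the $\varphi^w$ separate its orbits. If $E$ and $E'$ have the same invariants, equality of $\Phi$ makes $X^\alpha\mapsto X'^\alpha$ a well-defined isometry of $\mathfrak g$. Equality of $C$ makes it an automorphism.

Third, a variation with $\delta\varphi^w=0$ is tangent to the orbit. Indeed the proof of (23) used only the Leibniz rule, so it holds with $\delta$ in place of $\nabla_i$. It then gives $\delta X^\alpha=-[\tilde a,X^\alpha]$.

The regular values of the $\varphi^w$ therefore form a smooth manifold $Q$, the quotient by $\mathrm{Aut}\,\mathfrak g$. Its dimension is $(d-1)n$, which is 16 for $SU(3)$ in $d=3$. The constraint (6) says that $p(x)$ annihilates the directions along the orbit. Its general solution is thus

$$p_j=\sum_w Y^w_j\,\pi_w,\qquad Y_j^w=\frac{\partial\varphi^w}{\partial E^j},\tag{25}$$

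where $\pi=\pi_w\,d\varphi^w$ is a uniquely determined covector on $Q$. Each $Y^w_j$ is a sum of multiple brackets of $E$, so its components $Y_j^{w\alpha}$ follow from (20).

Since $\omega$ is a gradient, $\int A_j\cdot\delta E^j=\int\pi_w\,\delta\varphi^w-\delta\Omega$. Hence $\pi$ and $\varphi$ are canonically conjugate. Near any point of $Q$, a suitable $(d-1)n$ of the $\varphi^w$ serve as unconstrained coordinates. Two regular solutions of (2) have the same $(\varphi,\pi)$ exactly when they are related by a map from $T^d$ to $\mathrm{Aut}\,\mathfrak g$. Such a map is a gauge transformation in the adjoint group, possibly followed by a constant outer automorphism such as charge conjugation.

Inserting (15) in (4), we arrive at the Hamiltonian

$$H=\int d^dx\,\Big\{\frac{g^2}2\,\delta_{ij}\varphi^{ij}+\frac1{4g^2}\,\delta^{ik}\delta^{jl}\,\Phi_{\alpha\beta}\,B^\alpha_{ij}B^\beta_{kl}\Big\},\tag{26}$$

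$$B^\alpha_{ij}=f^\alpha_{ij}+\nabla_iz^\alpha_j-\nabla_jz^\alpha_i-\Theta_i^{\alpha\beta}z_{j\beta}+\Theta_j^{\alpha\beta}z_{i\beta}+C^{\alpha\beta\gamma}z_{i\beta}z_{j\gamma},\tag{27}$$

$$z_j^\alpha=\nu_j^\alpha+\sum_wY_j^{w\alpha}\pi_w.\tag{28}$$

It is quartic in the momenta. No field carries more than two derivatives, and all coefficients are smooth on $Q$. This proves A.

In the quantum theory (5) and (6) are exact operator statements, and $\pi_w=i\delta/\delta\varphi^w$. Locally in field space, a physical $F$ is a functional of $\varphi$. Globally it may be multivalued, which is how the vacuum angle and charge conjugation parity enter.

As in [1,2], the products in (15) and (26) produce $\delta(0)$ terms. The connection $a_i$ allows us to regulate them without breaking the Gauss law. Let $U(x,y)$ be its parallel transport along the segment from $y$ to $x$, and let $\rho_\epsilon$ be a smooth approximate delta function of range $\epsilon$. In (15) replace $p_j$ by

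$$p^\epsilon_j(x)=\int d^dy\,\rho_\epsilon(x-y)\,U(x,y)\,i\frac{\delta}{\delta E^j(y)},\tag{29}$$

and antisymmetrize the last term in $i,j$. Each component of (29) differentiates along a smooth variation of $E$, which depends smoothly on $x$ and $E$. It can therefore be applied repeatedly to smooth functionals of regular fields. It also transforms in the adjoint representation at $x$. So (4) becomes a well-defined operator of fourth order which maps smooth physical functionals to smooth physical functionals. Its classical counterpart tends to (26) as $\epsilon\to0$.

We now ask how often a field fails to be regular. Say that a subset of $V$ has *codimension at least $s$* if it is covered by countably many smooth images of manifolds of dimension at most $dn-s$.

A value of $E$ which does not generate $\mathfrak g$ lies in $\mathfrak k^d$ for some maximal proper subalgebra $\mathfrak k$. Since $\mathfrak g$ is simple, $\mathfrak k$ is its own normalizer. It is thus the Lie algebra of a closed subgroup $\mathcal K$ of the adjoint group $\mathcal G$. A compact Lie group has only countably many conjugacy classes of closed subgroups [11]. If $r=n-\dim\mathfrak k$, the conjugates of $\mathfrak k^d$ are covered by the manifold $\mathcal G\times_{\mathcal K}\mathfrak k^d$, whose dimension is

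$$r+d(n-r)=dn-(d-1)r.$$

The action of $\mathfrak k$ on its orthogonal complement is faithful, because its kernel is an ideal of $\mathfrak g$. Hence $n-r\le r(r-1)/2$. This gives $r\ge2$ for $su(2)$. Every other compact simple algebra has $n\ge8$, and so $r\ge4$.

In the geometric version we must also exclude linearly dependent $E^i$, which have codimension $n-d+1$. The non-regular values form a closed set, with the following lower bounds $s$ on its codimension.

| | $d=2$ | $d=3$, flat | $d=3$, geometric |
|---|---|---|---|
| $su(2)$ | 2 | 4 | 1 |
| all other $\mathfrak g$ | 4 | 8 | 6 |

We use these numbers through a standard counting argument. Let $E_u(z)\in V$ depend smoothly on parameters $u\in\mathbf R^m$ and on a point $z$ of a manifold of dimension $q<s$. Suppose that $\partial E_u/\partial u$ is everywhere onto $V$. If $\eta:Y\to V$ is one of the maps covering the non-regular set, the solutions $(u,z,y)$ of $E_u(z)=\eta(y)$ form a manifold of dimension at most $m+q-s<m$. Its projection to $\mathbf R^m$ has measure zero. So for almost every $u$, the field $E_u$ is regular at all $z$.

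The families we use must obey the Gauss law, and later the equations of motion. They are supplied by the following fact.

*For any smooth $A$, any point $x_0$ and any $v\in V$, there is a smooth field $\xi^i$ with $D_i\xi^i=0$ and $\xi(x_0)=v$.*

To see this, let $y=x-x_0$, let $\chi$ be a bump function equal to 1 near the origin, and put

$$\xi_0^i=\frac1{d-1}\,\partial_j\big\{(v^iy^j-v^jy^i)\,\chi(y/\epsilon)\big\}.\tag{30}$$

Then $\xi_0(x_0)=v$ and $\partial_i\xi_0^i=0$. The field $\xi_0$ is bounded uniformly in $\epsilon$ and is supported in a ball of radius $O(\epsilon)$. Hence $D_i\xi_0^i=[A_i,\xi_0^i]$ has $L^p$ norm $O(\epsilon^{d/p})$.

This source is orthogonal to the covariantly constant fields, which form the kernel of $D_iD_i$. We can therefore solve $D_iD_i\lambda=D_i\xi_0^i$ with $\lambda$ orthogonal to that kernel. For $p>d$, the elliptic $L^p$ estimate and the Sobolev inequality give $\sup|D\lambda|=O(\epsilon^{d/p})$. Thus $\xi=\xi_0-D\lambda$ has zero covariant divergence, and $\xi(x_0)\to v$ as $\epsilon\to0$. The attainable values form a dense linear subspace of $V$, which must be all of $V$.

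Let $\mathcal C$ be the set of smooth pairs $(A,E)$ obeying (2). It is a complete metric space in the $C^\infty$ topology, and the everywhere regular pairs form an open subset. Given any $(A,E)\in\mathcal C$, compactness provides finitely many fields $\xi_1,\dots,\xi_m$ as above whose values span $V$ at every point. The family $(A,E+\sum_\mu u_\mu\xi_\mu)$ lies in $\mathcal C$, and the counting argument applies with $q=d$. *So regular data are open and dense whenever $s>d$.* In the flat version this covers every $\mathfrak g$ and every $d\ge2$, except $su(2)$ with $d=2$.

To include time we use the global existence theorem for $d=2,3$ [12]. Smooth data obeying (2) determine a unique smooth solution in temporal gauge for all $t$. On bounded time intervals the solution depends smoothly on the data, and its derivative solves the linearized equations.

Fix regular data $(A,E)$ and a time $T$. Given $|t_0|\le T$, $x_0$ and $v$, construct $\xi$ for the potential $A(t_0)$. Evolve the data $(A(t_0),E(t_0)+u\xi)$ back to $t=0$ and differentiate at $u=0$. This gives an initial perturbation which obeys the linearized Gauss law and evolves into $\delta E(t_0,x_0)=v$. By compactness there are finitely many such perturbations $(\delta_\mu A,\delta_\mu E)$ whose electric fields span $V$ at every point of $[-T,T]\times T^d$.

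These perturbations are tangent to an explicit family in $\mathcal C$. Put $E_u=E+\sum u_\mu\delta_\mu E$ and $A'=A+\sum u_\mu\delta_\mu A$. For small $u$ the flat matrix $M_u$ of $E_u$ is invertible, and we set

$$A_{u\,j}=A'_j-\big[E^j_u\,,\,M_u^{-1}\big(\partial_iE^i_u+[A'_i,E_u^i]\big)\big].\tag{31}$$

Since $[[E_u^j,\lambda],E_u^j]=M_u\lambda$, the pair $(A_u,E_u)$ obeys (2) exactly. The correction term is $O(u^2)$. For small $u$, therefore, $\partial E_u(t,x)/\partial u$ is onto $V$ in a neighbourhood of $[-T,T]\times T^d$.

If $s>d+1$, the counting argument with $q=d+1$ shows that almost every small $u$ gives a solution which is regular for $|t|\le T$. The data with this property are thus dense in $\mathcal C$, and they are open by continuous dependence. By Baire's theorem, the intersection of these sets over integer $T$ is dense. The second row of the table has $s>d+1$ throughout, so B is proved. For $SU(3)$ in particular, Hamilton's equations for (26) describe the entire history of a generic solution.

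Three features of the singularities deserve comment.

1) *Fixing the gauge point by point cannot give these results.* Take the group $SU(N)$. Suppose a gauge condition determines, continuously on an invariant open set $O\subset V$, the rotation which brings $E$ to normal form, up to a finite group $\Gamma$. It defines an equivariant map $O\to\mathcal G/\Gamma$. Composed with an orbit map $\mathcal G\to O$, this is a covering, and so is injective on $\pi_1(\mathcal G)=\mathbf Z_N$. Then $O$ is not simply connected, and its complement cannot have codimension three or more. We avoid this obstruction because (9) needs only a connection over $Q$, and no choice of representatives.

2) *The domain of the flat phase cannot be enlarged.* That phase exists whenever $\det M\ne0$. At a value of $E(x_0)$ with $\det M=0$, some $\theta_0\neq0$ commutes with all the $E^i(x_0)$. Consider any smooth field with this value and with $\theta_0\cdot\partial_iE^i(x_0)\ne0$. The component of the Gauss law along $\theta_0$ reads

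$$\psi\;\theta_0\cdot\partial_iE^i(x)=-i\,\frac{\delta\psi}{\delta E^j(x)}\cdot[E^j(x),\theta_0].\tag{32}$$

The last factor is $O(|x-x_0|)$. So either $\psi[E]=0$, or $|\delta\psi/\delta E(x)|$ grows at least like $1/|x-x_0|$ and is not in $L^d$. In particular no phase obeying condition 1 has a bounded $\omega$ at such a field.

3) *For $SU(2)$ in $d=3$, condition 2 itself forces further singularities.* Take $E^1=T_1$, $E^2=T_2$, $E^3=0$, where the $T_a$ are the standard generators. This field generates $su(2)$. Rotate each plane of constant $x^3$ about the third axis, through the angle $x^3$. This map has unit Jacobian. Because $E^3=0$, its only effect on $E$ is to rotate $E^1$ and $E^2$ into each other, and a gauge transformation $\exp(\pm x^3T_3)$ undoes this. A local covariant $\omega[E]$ would have to be invariant under the combination. At the origin, however, the diffeomorphism is the identity to first order, while the gauge transformation shifts $\omega_3$ by $\mp T_3$. So no such $\omega$ exists at this field.

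For $SU(2)$ in 3+1 dimensions one should therefore give up condition 2 and use the flat version. If $\lambda_1,\lambda_2,\lambda_3\ge0$ are the eigenvalues of $\varphi^{ij}$, then

$$\det M=(\lambda_1+\lambda_2)(\lambda_2+\lambda_3)(\lambda_3+\lambda_1),\tag{33}$$

which is positive whenever $E$ has rank at least two. The manifold $Q$ is the corresponding part of the hypersurface $\varrho^2=\det\varphi$, where $\varrho=\det E$. It is smooth across $\varrho=0$, and so is (26). Both signs of $\det E$ are described together.

This settles the status of the barrier proposed in [1,2], according to which a state of finite energy must vanish when $\det E=0$ on a surface. The state

$$\psi=\exp\Big(i\Omega_{\rm flat}-\kappa\int d^3x\,\delta_{ij}\varphi^{ij}\Big),\qquad\kappa>0,\tag{34}$$

obeys the Gauss law and is nonzero on every field of rank at least two. Its energy density is smooth across such surfaces. This is true with the cutoff (29), and also when the contact terms are dropped as in [1]. In the variables of [1], the state carries the singular gauge invariant phase $\Omega_{\rm flat}-\Omega_{\rm geometric}$, which cancels the apparent barrier without changing $|F|$.

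Here $s=4>d$, so regular data are open and dense. The values of rank one form a submanifold of codimension four, and $E=0$ has codimension nine. Apply Sard's theorem to the family (31). For almost every small $u$, the solution avoids $E=0$ and meets the rank one values transversally for $|t|\le T$. This condition is open, and it allows only finitely many such points. Baire's theorem then shows that a generic solution is regular outside a discrete set of space-time points.

Finally we come to $SU(2)$ in 2+1 dimensions, the one case in which $s=d$ for the flat version. Near the origin let

$$E^1=(1+x^1)\,T_3,\qquad E^2=x^1T_1+x^2T_2.\tag{35}$$

The part of $E^2$ orthogonal to $E^1$ has a nondegenerate zero at the origin, and there $T_3\cdot\partial_iE^i=1$. Every nearby field also has a point where $E^1$ and $E^2$ are parallel and $E^1\cdot\partial_iE^i\neq0$. By (32), on this whole open set of fields a physical state must either vanish or fail to have a square integrable functional derivative. Bauer and Freedman argued heuristically that the singular points of this theory are significant [6]. We see that they are present for every choice of phase, which completes the proof of C.

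The $SU(2)$ theory in 2+1 dimensions was proposed in [1] as a model for the others. In this respect it is the exception: for every other simple algebra and dimension $d\geq2$, the singularities can be confined to a nowhere dense set of smooth initial data.

&nbsp;
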